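\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{\mathbb{P}}

\title[Incompressibility without motives]
{Incompressibility of orthogonal grassmannians without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Karpenko: the variety of
$i$-dimensional totally isotropic subspaces of a non-degenerate quadratic
form is $2$-incompressible whenever $2^i$ divides the degrees of all its
closed points and the form has Witt index $i$ over its function field.
The proof works over any field and rests on Springer's theorem and basic
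intersection theory.

\bigskip
\noindent
{\bf Incompressibilit\'e de grassmanniennes orthogonales sans motifs.}
Nous donnons une preuve \'el\'ementaire d'un th\'eor\`eme de Karpenko~: la
vari\'et\'e des sous-espaces totalement isotropes de dimension $i$ d'une
forme quadratique non d\'eg\'en\'er\'ee est $2$-incompressible d\`es que
$2^i$ divise les degr\'es de tous ses points ferm\'es et que la forme est
d'indice de Witt $i$ sur son corps de fonctions. La preuve vaut sur tout
corps et repose sur le th\'eor\`eme de Springer et les bases de la th\'eorie
de l'intersection.
\end{abstract}

\maketitle

This note contains a new proof of Theorem \ref{main}, which was conjectured by
Mathews \cite{Mathews} and established by Karpenko \cite[Theorem 7]{K}.
The idea is to write the class of a point on the grassmannian $X$ as a product
of $i$ classes, and to move these classes one at a time from one factor of
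$X\times X$ to the other. No such move changes the parity of the intersection
number with a correspondence defined over the base field.

We first record two well-known general observations.
Chow groups $\CH$ have integer coefficients, and the degree of a cycle class
means the degree of its $0$-dimensional component.
Let $X$ be an irreducible smooth projective variety over a field $F$.
Its {\em canonical $2$-dimension} $\cdim_2X$ is the least dimension of a
closed subvariety $Y\subset X$ such that $Y_{F(X)}$ has a closed point of odd
degree. One calls $X$ {\em $2$-incompressible} if $\cdim_2X=\dim X$.
For $\gamma\in\CH_{\dim X}(X\times X)$, the push-forward of $\gamma$ to the
first factor equals $\mult(\gamma)\cdot[X]$ for an integer $\mult(\gamma)$,
the {\em multiplicity} of $\gamma$. The transpose of $\gamma$ is denoted by
$\gamma^t$.

\begin{lemma}
\label{criterion}
If $\mult(\gamma)$ and $\mult(\gamma^t)$ have the same parity for every
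$\gamma\in\CH_{\dim X}(X\times X)$, then $X$ is $2$-incompressible.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be a closed subvariety, and let $\Gamma\subset X\times Y$ be
the closure of a closed point of odd degree on $Y_{F(X)}$.
Then $\mult([\Gamma])$ is odd, hence so is $\mult([\Gamma]^t)$.
Thus $\Gamma$ dominates the second factor of $X\times X$, and $Y=X$.
\end{proof}

For cycle classes $\alpha,\beta$ on a smooth projective variety $Y$ over a
field $L$, we write $\alpha\equiv\beta$ if $\deg((\alpha-\beta)\cdot\xi)$ is
even for every $\xi\in\CH Y$. This is numerical equivalence modulo $2$; note
that only classes $\xi$ defined over $L$ are used. By the projection formula,
$\equiv$ is compatible with products, pull-backs and push-forwards.

\begin{lemma}[{cf.\ \cite[\S4.2]{V-iso}}]
\label{anis}
If an integral closed subvariety $Z\subset Y$ admits a rational map to a smooth
anisotropic projective quadric $Q'$ over $L$, then $[Z]\equiv0$.
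\end{lemma}

\begin{proof}
By Springer's theorem \cite[Corollary 18.5]{EKM}, all closed points of $Q'$
have even degree. Hence every class on $Y\times Q'$ is $\equiv0$.
The class $[Z]$ is the push-forward of one of them, namely of the class of the
closure of the graph.
\end{proof}

From now on, $q$ is a non-degenerate quadratic form (in the sense of
\cite{EKM}) on an $F$-vector space $V$ of dimension $n$, and $1\leq i\leq n/2$.
We write $Q\subset\PP(V)$ for its quadric and $X$ for the variety of
$i$-dimensional totally isotropic subspaces $U\subset V$.
The variety $X$ is smooth and projective of dimension $i(n-i)-i(i+1)/2$.
If $n>2i$, it is geometrically irreducible. If $n=2i$, it has a morphism with
geometrically irreducible fibers onto $\Spec K$, where $K$ is the quadratic
\'etale discriminant algebra of $q$.

Let $P$ be the variety of pairs $(\ell,U)\in Q\times X$ with $\ell\subset U$,
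and let $\rho\colon P\to Q$ and $\pi\colon P\to X$ be the projections.
The morphism $\pi$ is a projective bundle with fiber $\PP^{i-1}$.
We set $T:=\pi_*\rho^*$, over $F$ as well as over its extensions.

We assume given a field extension $L/F$ such that {\em the Witt index of $q_L$
is $i$}. A cycle class over $L$ is called {\em rational} if it comes from $F$.
The form $q_L$ is the orthogonal sum of an anisotropic form $q'$ and of $i$
hyperbolic planes, with hyperbolic bases $e_j,f_j$ for $0\leq j<i$.
Consider the totally isotropic subspaces
$$
E_j:=\langle f_0,\dots,f_{j-1},e_j\rangle\quad(0\leq j<i),
\qquad E:=E_{i-1}.
$$
Let $h\in\CH^1Q_L$ be the hyperplane class, which is rational.
For $0\leq j<i$, let $l_j\in\CH_jQ_L$ be the class of a $j$-dimensional linear
subspace of $\PP(E)$, and put
$$
z_j:=T(l_j)\in\CH^{n-i-1-j}X_L.
$$
We have $l_j=[\PP(E_j)]$. Indeed, for $j<i-1$, both $E_j$ and
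$\langle f_0,\dots,f_{j-1},e_{i-1}\rangle\subset E$ are hyperplanes in the
totally isotropic space $E_j\oplus Le_{i-1}$.

The $z_j$ are among Vishik's elementary classes. The next two lemmas are known
(cf.\ \cite[\S2]{V-u}), and we include direct proofs.

\begin{lemma}
\label{point}
The product $z_0\cdots z_{i-1}$ is the class of an $L$-point of $X_L$.
\end{lemma}

\begin{proof}
Let $W:=P\times_X\dots\times_XP$, with $i$ factors.
By base change and the projection formula, $z_0\cdots z_{i-1}$ is obtained by
pulling back $l_0\times\dots\times l_{i-1}$ along $W_L\to Q_L^{\,i}$ and pushing
forward to $X_L$. The codimension of $\prod_j\PP(E_j)$ in $Q_L^{\,i}$ is
$i(n-1)-i(i+1)/2=\dim W$. So it suffices to see that the scheme-theoretic
preimage of $\prod_j\PP(E_j)$ in $W_L$ is $\Spec L$.

A point of this preimage over a commutative $L$-algebra $R$ consists of a
totally isotropic direct summand $U\subset V_R$ of rank $i$ and of rank $1$
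direct summands $\ell_j$ of $V_R$ lying in $U\cap(E_j)_R$.
If $e_0,\dots,e_{j-1}\in U$, then $\ell_j$ is orthogonal to these vectors,
which forces $\ell_j=Re_j$. By induction this holds for all $j$, and
$U=\langle e_0,\dots,e_{i-1}\rangle_R$. Thus there is exactly one $R$-point.
\end{proof}

\begin{lemma}
\label{double}
{\rm(a)} If $n>2i$ or $j<i-1$, then $2z_j$ is rational.

{\rm(b)} If $n=2i$ and $K$ is a field, then
$2\deg(\theta_L\cdot z_{i-1})=\deg\theta$ for every $\theta\in\CH X$.
\end{lemma}

\begin{proof}
(a) Since $\dim E_j^\perp>n/2$, there is a vector $v\in E_j^\perp$ with
$q(v)\ne0$. As $q(u+tv)=t^2q(v)$ for $u\in E_j$, the linear space
$\PP(E_j\oplus Lv)$ cuts out on $Q_L$ the subspace $\PP(E_j)$ with
multiplicity $2$. Therefore $2z_j=T(h^{n-2-j})$.

(b) Here $X_L$ has two components, and $z_{i-1}$ has codimension $0$.
Its coefficient on the component containing an $L$-point $U$ is
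$\deg([\PP(E)]\cdot[\PP(U)])$, computed on $Q_L$. This is $1$ for
$U=\langle e_0,\dots,e_{i-1}\rangle$ and $0$ for
$U=\langle e_0,\dots,e_{i-2},f_{i-1}\rangle$. So $z_{i-1}$ is the class of one
component. For a closed point $x\in X$, the part of $x_L$ lying on either
component has degree $[F(x):K]=(\deg x)/2$.
\end{proof}

The anisotropy of $q'$ is needed only in the following statement. It is a
numerical version of Rost's decomposition of the motive of an isotropic quadric
(see \cite[\S70]{EKM}), and it can be proved directly.

\begin{prop}
\label{diagonal}
We have $h^i\equiv0$, and there is a class $\delta\in\CH(Q\times Q)$ with
$$
\delta_L\equiv\sum_{j=0}^{i-1}(h^j\times l_j+l_j\times h^j).
$$
\end{prop}

\begin{proof}
Choose coordinates $(s,t,v)$ on $V_L$ such that
$q_L=s_1t_1+\dots+s_it_i+q'(v)$ and $E$ is given by $t=0$, $v=0$.
Let $C\subset Q_L$ be given by $t=0$.

The morphism $t\colon Q_L\setminus C\to\PP^{i-1}$ is a locally trivial bundle
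of affine spaces: over the chart $t_j=1$, the equation of $Q_L$ just eliminates
$s_j$. By localization, homotopy invariance and the projective bundle theorem
\cite[Propositions 1.8, 1.9 and Theorem 3.3]{Fulton}, the group
$\CH(Q_L\times Q_L)$ is therefore generated by the classes $\alpha\times h^j$
with $j<i$ and the classes of integral closed subvarieties
$Z\subset Q_L\times C$. If $Z$ lies in $Q_L\times\PP(E)$, then $[Z]$ is a sum
of classes $\beta\times l_j$. If it does not, then $v$ defines a rational map
from $Z$ to the quadric of $q'$, and $[Z]\equiv0$ by Lemma \ref{anis}.

In particular, the class $\Delta\in\CH(Q\times Q)$ of the diagonal satisfies
$$
\Delta_L\equiv\sum_{j<i}(\alpha_j\times h^j+\beta_j\times l_j)
$$
for some $\alpha_j,\beta_j\in\CH Q_L$. Multiplying by $1\times\xi$ and pushing
forward to the first factor, we get
$$
\xi\equiv\sum_{j<i}\big(\deg(\xi h^j)\,\alpha_j+\deg(\xi l_j)\,\beta_j\big)
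\qquad\text{for all }\xi\in\CH Q_L.
$$
Now $\deg(h^kh^j)$ is always $0$ or $2$, while $\deg(h^kl_j)$ is $1$ for $k=j$
and $0$ otherwise. Taking $\xi=h^k$, we find that $h^i\equiv0$ and that
$\beta_k\equiv h^k$ for $k<i$. Taking $\xi=l_k$, we then find that
$\alpha_k\equiv l_k+\sum_{j<i}\deg(l_jl_k)\,h^j$. So we can put
$\delta:=\Delta+\sum_{j,k<i}\deg(l_jl_k)\,h^j\times h^k$.
\end{proof}

\begin{cor}
\label{move}
For each $k$ with $0\leq k<i$, there is a class $\zeta_k\in\CH(X\times X)$ with
$$
(\zeta_k)_L\equiv1\times z_k+z_k\times1.
$$
\end{cor}

\begin{proof}
Set $r:=i-1-k$ and
$\zeta_k:=(\pi\times\pi)_*(\rho\times\rho)^*\big(\delta\cdot(h^r\times1)\big)$.
Then
$$
(\zeta_k)_L\equiv
\sum_{j=0}^{i-1}T(h^{j+r})\times z_j+\sum_{j=r}^{i-1}z_{j-r}\times T(h^j).
$$
Since $\pi$ is a projective bundle with fiber $\PP^{i-1}$, we have $T(h^j)=0$
for $j<i-1$ and $T(h^{i-1})=1$. For $j\geq i$ we have $T(h^j)\equiv0$, because
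$h^i\equiv0$. Only the term $j=k$ of the first sum and the term $j=i-1$ of the
second remain.
\end{proof}

We can now prove the theorem. The cases $i=1$ and $i=[n/2]$ go back to
\cite{KM} and to \cite{V-gr}, \cite[Chapter XVI]{EKM}, respectively.
Mathews \cite{Mathews} settled the case of $i=2$ and odd $n$ by checking the
condition of Lemma \ref{criterion} on a motivic decomposition of $X\times X$.
Karpenko's proof \cite{K} of the general case is an induction on $n$. It uses
motivic decompositions of isotropic grassmannians, the structure theorem for
motives of projective homogeneous varieties, and the description of canonical
dimension in terms of the upper motive. Here Corollary \ref{move} takes the
place of the induction and of these three results.

The way we use the hypothesis on closed points, by doubling $i-1$ of the
classes $z_j$, is taken from \cite[proof of Corollary 6]{K}; for $i=2$, a
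similar doubling occurs in \cite{Mathews}. For maximal grassmannians, the
classes $1\times z_k+z_k\times1$ are a familiar tool (cf.\ \cite{V-gr},
\cite[Chapter XVI]{EKM}). Other links between the $z_j$ and cycles on powers of
$Q$ are studied in \cite{Fino}.

\begin{thm}[Karpenko]
\label{main}
Let $F$ be any field, $q$ a non-degenerate quadratic form over $F$, and $X$ the
variety of its totally isotropic subspaces of dimension $i$, where
$1\leq i\leq(\dim q)/2$. Assume that $2^i$ divides the degrees of all closed
points of $X$ and that $q_{F(X)}$ has Witt index $i$.
Then $X$ is $2$-incompressible.
\end{thm}

\begin{proof}
The first assumption implies that $X$ is irreducible. Otherwise $n=2i$ and the
discriminant is trivial, so that a tower of $i-1$ extensions of degree at most
$2$ makes $q$ hyperbolic, and $X$ has a closed point of degree dividing
$2^{i-1}$. By the second assumption, we may take $L:=F(X)$.

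Given $\gamma\in\CH_{\dim X}(X\times X)$, consider the integers
$$
m_k:=\deg\Big(\gamma_L\cdot
\big((z_0\cdots z_{k-1})\times(z_k\cdots z_{i-1})\big)\Big),
\qquad0\leq k\leq i.
$$
By Lemma \ref{point}, $m_i=\mult(\gamma)$ and $m_0=\mult(\gamma^t)$.
In view of Lemma \ref{criterion}, it suffices to show that $m_k+m_{k+1}$ is
even for each $k<i$. Put
$$
w:=(z_0\cdots z_{k-1})\times(z_{k+1}\cdots z_{i-1}).
$$
Then $m_k+m_{k+1}=\deg\big(\gamma_L\cdot(1\times z_k+z_k\times1)\cdot w\big)$.
By Corollary \ref{move}, this number has the same parity as
$$
d:=\deg\big((\gamma\cdot\zeta_k)_L\cdot w\big).
$$

We claim that $2^{i-1}d$ is the degree of a $0$-cycle on $X$.
The class $w$ involves just $i-1$ of the $z_j$. If $n>2i$ or $k=i-1$, then
$2^{i-1}w$ is rational by Lemma \ref{double}(a), and the claim follows by
pushing forward to either factor. In the remaining case, write
$w=w'\cdot(1\times z_{i-1})$, where $2^{i-2}w'$ is rational by
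Lemma \ref{double}(a). The push-forward of
$(\gamma\cdot\zeta_k)_L\cdot2^{i-2}w'$ to the second factor is then $\theta_L$
for some $\theta\in\CH X$, and Lemma \ref{double}(b) gives
$2^{i-1}d=2\deg(\theta_L\cdot z_{i-1})=\deg\theta$.

By the claim and the first assumption, $2^i$ divides $2^{i-1}d$.
Hence $d$ is even.
\end{proof}

\end{document}
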